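\documentclass[onecolumn,journal,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\KL}{KL}
\newcommand{\Yt}{\tilde{Y}}
\newcommand{\xh}{\hat{x}}
\newcommand{\Xh}{\hat{X}}
\newcommand{\Rc}{\mathcal{R}}
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{On Secure Source Coding with Encoder Side Information under General Distortion Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An encoder describes a source $X$ over a public link to a decoder with which it shares side information (S.I.) $Y$, while an eavesdropper holds S.I.\ $Z$. Chia and Kittichokechai found the rate-distortion-information leakage rate (R.D.I.) region under two hypotheses: the Markov chain $X-Y-Z$, and equality of the Wyner--Ziv and conditional rate-distortion functions. We remove the second hypothesis and determine when the first is needed. Their formula holds for every distortion measure if and only if $X-Y-Z$ or $H(X|Y)\le H(Y|X,Z)$. If the decoder also observes $Z$, we obtain the region for all finite sources and all distortion measures. These results come from a new inner bound. We also give a binary source, violating both conditions, for which no finite-letter extension of this bound is tight. Lastly, we extend the known regions for a rate-limited helper to arbitrary distortion measures.
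\end{abstract}

\section{Introduction}
Suppose that an encoder observes a source $X^n$ and S.I.\ $Y^n$, and sends a message $M$ to a decoder that also knows $Y^n$. An eavesdropper with S.I.\ $Z^n$ reads the message. We seek the best tradeoff among the rate of $M$, the distortion at the decoder and the leakage rate $I(X^n;M,Z^n)/n$. Following Chia and Kittichokechai~\cite{CK}, we say that the switch is \emph{closed} if the decoder also sees $Z^n$, and \emph{open} otherwise.

Lossless versions of this problem were studied in~\cite{PR,GEP}, and with a helper in~\cite{TUR}. Villard and Piantanida~\cite{VP} solved the lossy problem when the encoder does not see $Y^n$. Their two-layer scheme was later applied to remote sources~\cite{KC} and combined with a shared key that is independent of the sources~\cite{GSOS,GSBP}. The work closest to ours is~\cite{CK}, where a key is extracted from the correlated sequence $Y^n$. That paper obtains the R.D.I.\ region under a \emph{no-rate-loss condition}, namely that the Wyner--Ziv rate-distortion function equals the conditional one. With the switch open, it also assumes $X-Y-Z$. The no-rate-loss condition holds for logarithmic loss and for erased S.I., but it fails already for a doubly symmetric binary source with Hamming distortion~\cite{WZ}. We know of no later work that removes it.

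The condition was imposed because compression and key generation appear to compete for $Y^n$. If the encrypted description $V$ depends on $Y$, the key rate in~\cite{CK} falls from $H(Y|X,Z)$ to $H(Y|V,X,Z)$. We show that this loss can be avoided. The key need not be independent of the description, because it suffices that the \emph{ciphertext} be nearly uniform given $(X^n,Z^n)$. The tool is the hashing argument of privacy amplification~\cite{BBCM}, applied to a pad of the kind used in cryptography for key-dependent messages~\cite{BRS}.

Definitions appear in Section~\ref{sec:def}, and the results are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:main} contains a new inner bound and our main result, Proposition~\ref{prop:main}. It gives a necessary and sufficient condition for the formula of~\cite{CK} to hold under all distortion measures, and it settles the closed switch completely. An example shows that the inner bound of~\cite{CK} is strictly suboptimal.
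\item Section~\ref{sec:multi} concerns the open switch when that condition fails. With an independent key, our inner bound is the exact region~\cite{GSOS}. For correlated S.I., we show that all of its finite-letter extensions can be loose.
\item Section~\ref{sec:helper} extends the two discrete helper results of~\cite{CK} to all distortion measures.
\end{itemize}
Section~\ref{sec:conc} concludes, and the longer proofs are in the appendices.

\section{Definitions}\label{sec:def}
Notation and typicality are as in~\cite{EGK}. Sources are i.i.d., and all sources and auxiliary random variables have finite alphabets. Logarithms are binary, $h$ is the binary entropy function, and $[a]^+=\max\{a,0\}$. A distortion measure is any function $d:\mathcal X\times\hat{\mathcal X}\to[0,\infty)$. The set $\hat{\mathcal X}$ may be infinite, since each code uses only finitely many of its elements.

\subsection{Uncoded S.I.}
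To treat both switch positions together, let $(X,Y,B,Z)$ have an arbitrary joint pmf. The encoder observes $S=(X,Y)$, the decoder observes $\Yt=(Y,B)$, and the eavesdropper observes $Z$. The open switch is $B=\emptyset$ and the closed switch is $B=Z$.

A code consists of a stochastic encoder $p(m|s^n)$ with at most $2^{nR}$ messages and a decoder $\xh^n(m,\tilde y^n)$. The R.D.I.\ region $\Rc$ is the closure of the set of $(R,D,\Delta)$ for which some sequence of codes satisfies
\[
\limsup_{n\to\infty}\frac1n\sum_{i=1}^n\E d(X_i,\Xh_i)\le D,\qquad
\limsup_{n\to\infty}\frac1n I(X^n;M,Z^n)\le\Delta .
\]
We write
\begin{equation}\label{eq:RD}
R(D)=\inf\{I(X;V|\Yt):\ p(v|x,y),\ \E d(X,\xh(V,\Yt))\le D\}
\end{equation}
for the rate-distortion function without secrecy. For $B=\emptyset$, it is the conditional rate-distortion function $R_{X|Y}(D)$.

\subsection{Rate-limited helper}
Here the sources are $(X,Y,Z,W)$. A helper maps $Y^n$ stochastically to a message $M_h$ of rate $R_h$, which is delivered privately to both terminals. The encoder maps $(X^n,M_h)$ stochastically to $M$, of rate $R$. The decoder uses $(M,M_h,Z^n)$, and the leakage rate is $I(X^n;M,W^n)/n$. The region of tuples $(R,R_h,D,\Delta)$ is defined as above.

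\section{Uncoded S.I.\ at encoder and decoder}\label{sec:main}
\subsection{General inner and outer bounds}
Our schemes rest on the following lemma. The plaintext $L$ may depend on the key material $K$ in any way.

\begin{lemma}\label{lem:pad}
Let $(L,K,A)$ be finite random variables with $L\in\mathbb Z_m$. There is a function $\kappa$ with values in $\mathbb Z_m$ such that $C=L+\kappa(K)$ satisfies
\begin{equation}\label{eq:one}
I(C;A)\le \E\log\bigl(1+m\,p(K|A)\bigr).
\end{equation}
For $\ell$ independent copies, with $L^\ell$ regarded as an element of $\mathbb Z_{m^\ell}$, there is a function $\kappa$ such that $C=L^\ell+\kappa(K^\ell)$ satisfies
\begin{equation}\label{eq:many}
I(C;A^\ell)\le \ell\,[\log m-H(K|A)]^+ +O(\sqrt\ell).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Draw the values $\kappa(k)$ independently and uniformly. Fix $(l,k,a)$ of positive probability. Given $\kappa$, the conditional probability that $C=l+\kappa(k)$ given $A=a$ is
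\[
\sum_{l',k'}p(l',k'|a)\,\mathbf 1\{l'+\kappa(k')=l+\kappa(k)\}.
\]
The terms with $k'=k$ sum to at most $p(k|a)$, and each indicator with $k'\ne k$ has mean $1/m$. By Jensen's inequality, the average of $H(C|A)$ over $\kappa$ is at least $-\E\log(p(K|A)+1/m)$. Since $H(C)\le\log m$, some $\kappa$ satisfies~\eqref{eq:one}.

Now apply~\eqref{eq:one} to the $\ell$ copies. Its right side is $\E\log(1+2^{F})\le1+\E[F]^+$, where $F=\sum_{j=1}^\ell\log(m\,p(K_j|A_j))$. This sum has mean $\ell(\log m-H(K|A))$ and standard deviation $O(\sqrt\ell)$, which gives~\eqref{eq:many}.
\end{IEEEproof}

For a test channel $p(u,v|x,y)$, define
\begin{align}
\Gamma&=I(X;U|Z)+I(X;V|U,\Yt)-H(Y|U,X,Z)\label{eq:G1}\\
&=I(X;U,V|\Yt)+I(U;\Yt)-I(U;Z)-H(Y|X,Z).\label{eq:G2}
\end{align}
The two forms agree because $I(X;U|Z)+I(Y;U|X,Z)=I(U;S)-I(U;Z)$ and $I(U;S)=I(U;\Yt)+I(X;U|\Yt)$.

\begin{proposition}\label{prop:in}
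The region $\Rc$ contains the closure of the set of tuples satisfying
\begin{align*}
R&\ge I(X;U,V|\Yt),\\
D&\ge\E d(X,\xh(U,V,\Yt)),\\
\Delta&\ge I(X;Z)+\max\{I(X;U|Z),\Gamma\}
\end{align*}
for some $p(u,v|x,y)$ and some function $\xh$.
\end{proposition}

The proof is in Appendix~\ref{app:in}. As in~\cite{CK}, the layer $U$ is sent in the clear and the layer $V$ is encrypted. The difference is that we pad the \emph{whole} second index with a hash of $Y^n$, even when the hash is too long to be secret. By~\eqref{eq:G1}, the resulting leakage is
\[
I(X;U,Z)+[I(X;V|U,\Yt)-H(Y|U,X,Z)]^+ .
\]
The inner bounds in~\cite[Propositions 2 and 4]{CK} have the smaller term $H(Y|U,V,X,Z)$ in place of $H(Y|U,X,Z)$.

\begin{proposition}\label{prop:out}
Replacing $\max\{I(X;U|Z),\Gamma\}$ by $[\Gamma]^+$ in Proposition~\ref{prop:in} gives an outer bound to $\Rc$.
\end{proposition}

For $B=\emptyset$, this is~\cite[Proposition 1]{CK} rewritten. Appendix~\ref{app:out} carries out the same argument for general $B$.

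\subsection{R.D.I.\ regions}
Let $\Rc^*$ be the closure of the set of tuples satisfying
\begin{equation}\label{eq:formula}
R\ge R(D),\qquad \Delta\ge I(X;Z)+[R(D)-H(Y|X,Z)]^+ .
\end{equation}

\begin{proposition}\label{prop:main}
For every source and distortion measure, $\Rc^*\subseteq\Rc$. For a given source, $\Rc=\Rc^*$ for every distortion measure if and only if at least one of the following holds:
\begin{itemize}
\item[(a)] $I(U;\Yt)\ge I(U;Z)$ for every $p(u|x,y)$;
\item[(b)] $H(X|\Yt)\le H(Y|X,Z)$.
\end{itemize}
\end{proposition}
\begin{IEEEproof}
The inclusion is Proposition~\ref{prop:in} with $U=\emptyset$.

For sufficiency, take a tuple satisfying the inequalities of Proposition~\ref{prop:out}. The pair $(U,V)$ is admissible in~\eqref{eq:RD}, so $R\ge I(X;U,V|\Yt)\ge R(D)$. Under (a), \eqref{eq:G2} gives $\Gamma\ge R(D)-H(Y|X,Z)$, and~\eqref{eq:formula} follows. Under (b), we have $R(D)\le H(X|\Yt)\le H(Y|X,Z)$, so the leakage constraint in~\eqref{eq:formula} is just $\Delta\ge I(X;Z)$.

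For necessity, suppose that both conditions fail. Then $t=H(X|\Yt)-H(Y|X,Z)>0$, and some $U_0$ has $g=I(U_0;Z)-I(U_0;\Yt)>0$. Take Hamming distortion. By Fano's inequality, $R(D)\to H(X|\Yt)$ as $D\to0$. Hence every point of $\Rc^*$ with $D=0$ has $\Delta\ge I(X;Z)+t$.

In Proposition~\ref{prop:in}, let $V=X$, and let $U$ be $U_0$ erased independently with probability $1-\epsilon$. This achieves rate $H(X|\Yt)$, distortion $0$ and leakage
\[
I(X;Z)+\max\{\epsilon I(X;U_0|Z),\ t-\epsilon g\}.
\]
For small $\epsilon>0$, the leakage is less than $I(X;Z)+t$.
\end{IEEEproof}

\begin{corollary}[Switch open]\label{cor:open}
The R.D.I.\ region is given by~\eqref{eq:formula}, with $R(D)=R_{X|Y}(D)$, for every distortion measure if and only if $X-Y-Z$ or $H(X|Y)\le H(Y|X,Z)$.
\end{corollary}
\begin{IEEEproof}
We show that (a) is equivalent to $X-Y-Z$ when $B=\emptyset$. The chain implies $U-Y-Z$, and hence (a). If the chain fails, there are pairs $s_1=(x_1,y)$ and $s_2=(x_2,y)$ of positive probability with $p_{Z|S}(\cdot|s_1)\ne p_{Z|S}(\cdot|s_2)$. Let $U$ be uniform on $\{\pm1\}$, and for small $\eta>0$ put
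\[
p(s|u)=p(s)+u\eta\,(\mathbf 1\{s=s_1\}-\mathbf 1\{s=s_2\}).
\]
Then $I(U;Y)=0<I(U;Z)$.
\end{IEEEproof}

\begin{corollary}[Switch closed]\label{cor:closed}
For every source and every distortion measure, the R.D.I.\ region is given by~\eqref{eq:formula}, with $\Yt=(Y,Z)$ in~\eqref{eq:RD}.
\end{corollary}
\begin{IEEEproof}
Condition (a) reads $I(U;Y,Z)\ge I(U;Z)$.
\end{IEEEproof}

Propositions 3 and 6 of~\cite{CK} follow from these corollaries on adding the no-rate-loss condition.

\begin{remark}
If $R(D)<R<H(Y|X,Z)$, the unnormalized leakage $I(X^n;M|Z^n)$ can be made exponentially small. Apply~\eqref{eq:one} to the message of any rate-$R$ code, with $K=Y^n$ and $A=(X^n,Z^n)$. Since $\ln(1+w)\le w^s/s$ for $0<s\le1$, the leakage is at most $s^{-1}(2^{sR}\E[p(Y|X,Z)^s])^n\log e$. The base is below one for small $s$.
\end{remark}

\subsection{Example}
\begin{corollary}\label{cor:dsbs}
Let the switch be open. Let $X$ be a fair bit, let $Y$ be $X$ flipped with probability $p\in(0,1/2)$, and let $Z$ be $Y$ erased with probability $p_e\in(0,1)$. Under Hamming distortion with $0\le D\le p$, the R.D.I.\ region is
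\[
R\ge h(p)-h(D),\qquad \Delta\ge(1-p_e)(1-h(p))+[(1-p_e)h(p)-h(D)]^+ .
\]
It is strictly larger than the closure of the inner bound in~\cite[Proposition 2]{CK}.
\end{corollary}
\begin{IEEEproof}
The region follows from Corollary~\ref{cor:open} and $H(Y|X,Z)=p_eh(p)$. Define $D_0\in(0,p)$ by $h(D_0)=(1-p_e)h(p)$. Then $(p_eh(p),D_0,I(X;Z))\in\Rc$.

Suppose that a sequence of test channels in the bound of~\cite{CK} approaches this point. Along the sequence,
\[
I(X;U,V|Y)\to p_eh(p),\quad I(X;U|Z)\to0,\quad H(Y|U,V,X,Z)\ge I(X;V|U,Y)-o(1).
\]
As $I(X;U|Z)\ge(1-p_e)I(X;U|Y)$, we get $I(X;V|U,Y)\to p_eh(p)$. As $H(Y|U,V,X,Z)=p_eH(Y|U,V,X)$ and $H(Y|X)=h(p)$, we then get $I(U,V;Y|X)\to0$.

By the support lemma~\cite[Appendix C]{EGK}, we may replace $(U,V)$ by a variable $V'$ on a fixed finite alphabet, preserving $p(x,y)$, $H(X|V',Y)$, $H(Y|V',X)$ and the least attainable distortion. A limit point satisfies $V'-X-Y$ and $I(X;V'|Y)=h(p)-h(D_0)$, with distortion at most $D_0$. This is impossible, because the Wyner--Ziv function of this source strictly exceeds $h(p)-h(D)$ for $0<D<p$~\cite{WZ}.
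\end{IEEEproof}

\section{Open switch without the Markov chain}\label{sec:multi}
Let $\Rc_k$ be the region of Proposition~\ref{prop:in} applied to blocks of $k$ source symbols and normalized by $k$. Then $\Rc$ is the closure of $\bigcup_k\Rc_k$, since any code of length $k$ yields a point of $\Rc_k$ with $U=M$ and $V=\emptyset$. We have $\Rc=\Rc_1$ under (a) or (b). The same is true when $Y$ is independent of $(X,B,Z)$, by~\cite[Theorem 1]{GSOS}. It is therefore natural to ask whether $\Rc=\Rc_1$ always. Single-letter inner bounds are known to be loose in some broadcast problems~\cite{NY,HLL}. Here we prove that no finite $k$ suffices.

Let $B=\emptyset$, and let $X\in\{0,1\}$ and $Y\in\{\pm1\}$ be independent and uniform. If $X=0$, let $Z=Y$. If $X=1$, let $Z=-Y$ with probability $1/3$ and $Z=Y$ otherwise. Use Hamming distortion with $D\le1/2$. Then $I(X;Z)=0$, $R(D)=1-h(D)$, and the rate exceeds $H(Y|X,Z)$ by
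\[
t=1-h(D)-\tfrac12h(1/3).
\]

\begin{proposition}\label{prop:multi}
For this source, the following hold whenever $t>0$.
\begin{itemize}
\item[(i)] Every $(R,D,\Delta)\in\Rc_k$ has $\Delta\ge t/(1+2k\,144^k)$.
\item[(ii)] For an absolute constant $c$ and all $t\le1/2240$, we have $(1-h(D),D,c\,t^{1.05})\in\Rc$.
\end{itemize}
Letting $t\downarrow0$ shows that $\Rc_k\ne\Rc$ for every $k$.
\end{proposition}

The proof is in Appendix~\ref{app:multi}. By~\eqref{eq:G2}, a public layer lowers $\Gamma$ by $I(U;Z^k)-I(U;Y^k)$, at the price of leaking $I(U;X^k|Z^k)$. For each fixed $k$, the ratio of gain to price is bounded. A suitably weighted parity of $Y^k$ makes the ratio grow exponentially in $k$.

\section{Rate-limited helper setting}\label{sec:helper}
\begin{proposition}\label{prop:helper}
Suppose that either
\begin{itemize}
\item[(i)] $Y-X-(Z,W)$, and $I(U;Z)\ge I(U;W)$ for every $p(u|x)$; or
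\item[(ii)] $Y-W-Z-X$.
\end{itemize}
For every distortion measure, the R.D.I.\ region is the closure of the set of tuples satisfying
\begin{align*}
R_h&\ge\rho:=\max\{I(T;Y|X),I(T;Y|Z)\},\\
R&\ge I(X;V|T,Z),\\
D&\ge\E d(X,\xh(T,V,Z)),\\
\Delta&\ge I(X;W)+[I(X;V|T,Z)-I(T;Y|X,W)-(R_h-\rho)]^+
\end{align*}
for some $p(t|y)p(v|x,t)$ and some function $\xh$.
\end{proposition}

The proof is in Appendix~\ref{app:helper}. The helper spends rate $\rho$ on a description $T$ and fills the rest of its link with random bits. Its whole message then serves as $K$ in Lemma~\ref{lem:pad}. In~\cite[Propositions 9 and 10]{CK}, case (i) was solved for $Y-X-Z-W$ under logarithmic loss, and case (ii) under the no-rate-loss condition.

\section{Conclusion}\label{sec:conc}
Shared S.I.\ can be used for compression without reducing its value as a key. This gives the R.D.I.\ region for all distortion measures with the switch closed, with the switch open under $X-Y-Z$, and in two helper settings. We also identified all sources for which the formula~\eqref{eq:formula} holds under every distortion measure. For the remaining open-switch sources we do not have a general single-letter characterization. Proposition~\ref{prop:multi} rules out every finite extension of the two-layer bound, but it does not exclude a formula of another form.

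\appendices
\section{Proof of Proposition~\ref{prop:in}}\label{app:in}
\subsection*{Source code}
Fix the test channel, $\xh$ and $\delta>0$. We start from the standard two-layer Wyner--Ziv code for the source $S$ and decoder S.I.\ $\Yt$ (see~\cite{VP}, or~\cite[Appendix B]{CK} before encryption). For large $n$, it provides functions $J$ and $L_1$ of $S^n$, and a bin index $L_0$ of $J$, with these properties:
\begin{itemize}
\item The rates of $J$, $L_0$ and $L_1$ are at most $I(U;S)+\delta$, $I(X;U|\Yt)+\delta$ and $I(X;V|U,\Yt)+\delta$, respectively.
\item A decoder using $(L_0,L_1,\Yt^n)$ attains distortion at most $D+\delta$.
\item A codeword $u^n(J)$ is jointly $\delta$-typical with $(S^n,Z^n)$ with probability at least $1-\delta$.
\end{itemize}
Below, $\delta'$ denotes quantities that vanish as $\delta\to0$. Counting conditionally typical sequences gives
\begin{equation}\label{eq:typ}
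H(F^n|G^n,J)\le n\bigl(H(F|G,U)+\delta'\bigr)
\end{equation}
for any subcollections $F,G$ of $(X,Y,Z)$. Since $I(U;S)=I(U;X,Y,Z)$, the rate of $J$ gives
\[
H(X^n,Y^n,Z^n|J)\ge n\bigl(H(X,Y,Z|U)-\delta\bigr).
\]
Expand the left side as $H(Z^n|J)+H(X^n|Z^n,J)+H(Y^n|X^n,Z^n,J)$. Bounding two of the three terms by~\eqref{eq:typ} yields
\begin{align}
H(X^n|Z^n,J)&\ge n\bigl(H(X|U,Z)-\delta'\bigr),\label{eq:a1}\\
H(Y^n|X^n,Z^n,J)&\ge n\bigl(H(Y|U,X,Z)-\delta'\bigr).\label{eq:a2}
\end{align}

\subsection*{Encoding and decoding}
Use this code on $\ell$ independent blocks, and let $N=n\ell$. Apply~\eqref{eq:many} with $L=L_1$, $K=Y^n$ and $A=(X^n,Z^n,J)$, and send $M=(L_0^\ell,C)$. The decoder knows $Y^N$ and recovers $L_1^\ell$ exactly, so the rate and the distortion are unchanged.

\subsection*{Analysis of information leakage rate}
Since $L_0$ is a function of $J$,
\[
I(X^N;M,Z^N)\le I(X^N;J^\ell,Z^N)+I(X^N;C|J^\ell,Z^N)\le\ell I(X^n;J,Z^n)+I(C;A^\ell).
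\]
By~\eqref{eq:many}, \eqref{eq:a1} and~\eqref{eq:a2}, the leakage rate as $\ell\to\infty$ is at most
\[
I(X;U,Z)+[I(X;V|U,\Yt)-H(Y|U,X,Z)]^+ +\delta'.
\]
For lengths not divisible by $n$, the leftover symbols are ignored and reconstructed by a constant. Letting $\delta\to0$ finishes the proof.

\section{Proof of Proposition~\ref{prop:out}}\label{app:out}
For a given code, let $U_i=(M,\Yt^{i-1},Z_{i+1}^n)$ and $V_i=(X_{i+1}^n,\Yt_{i+1}^n)$. Then $(U_i,V_i)-S_i-(B_i,Z_i)$, and $\Xh_i$ is a function of $(U_i,V_i,\Yt_i)$. For the rate,
\[
nR\ge I(X^n;M|\Yt^n)=\sum_i I(X_i;M,\Yt^{i-1},V_i|\Yt_i)=\sum_iI(X_i;U_i,V_i|\Yt_i),
\]
where the last step uses $Z_{i+1}^n-V_i-(M,X_i,\Yt^i)$. For the leakage, the chain $M-S^n-(B^n,Z^n)$ gives
\begin{align*}
I(X^n;M|Z^n)&\ge I(S^n;M|Z^n)-nH(Y|X,Z)\\
&=I(X^n;M|\Yt^n)+I(M;\Yt^n)-I(M;Z^n)-nH(Y|X,Z).
\end{align*}
Telescoping, as in the Csisz\'ar sum identity, gives
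\begin{align}
I(M;\Yt^n)-I(M;Z^n)&=\sum_i\bigl[I(M;\Yt^i,Z_{i+1}^n)-I(M;\Yt^{i-1},Z_i^n)\bigr]\nonumber\\
&=\sum_i\bigl[I(U_i;\Yt_i)-I(U_i;Z_i)\bigr].\label{eq:tele}
\end{align}
Let $Q$ be an independent uniform index, $U=(Q,U_Q)$ and $V=V_Q$. By~\eqref{eq:G2}, $I(X^n;M|Z^n)\ge n[\Gamma]^+$. Adding $I(X^n;Z^n)=nI(X;Z)$ and taking the closure proves the claim.

\section{Proof of Proposition~\ref{prop:multi}}\label{app:multi}
\subsection*{Lower bound for fixed $k$}
Put $\mu=2k\,144^k$. We first show that every $p(u|x^k,y^k)$ satisfies
\begin{equation}\label{eq:ratio}
I(U;Z^k)-I(U;Y^k)\le\mu\,I(U;X^k|Z^k).
\end{equation}
Let $q$ be the law of $(X^k,Y^k,Z^k)$ given $U=u$. Write $\pi$ for a uniform pmf on $2^k$ points and $\KL$ for relative entropy. The sequences $X^k,Y^k,Z^k$ are uniform, and $X^k$ is independent of $Z^k$. So~\eqref{eq:ratio} follows by averaging over $u$ once we prove
\begin{equation}\label{eq:kl}
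\KL(q_Z\|\pi)-\KL(q_Y\|\pi)\le\mu\KL(q_{XZ}\|\pi\times q_Z).
\end{equation}

Let $P_x$ be the transition matrix from $Y$ to $Z$ when $X=x$. Then $P_0$ is the identity, and
\[
P_1^{-1}=\begin{pmatrix}2&-1\\-1&2\end{pmatrix},\qquad
\Phi:=\Bigl(\frac{P_0^{-1}+P_1^{-1}}2\Bigr)^{-1}=\begin{pmatrix}3/4&1/4\\1/4&3/4\end{pmatrix}.
\]
Set $P_{x^k}=\bigotimes_iP_{x_i}$ and $r=q_{XZ}-\pi\times q_Z$. Since $q_{XZ}(x^k,\cdot)=P_{x^k}q_{XY}(x^k,\cdot)$,
\[
q_Y=\sum_{x^k}P_{x^k}^{-1}q_{XZ}(x^k,\cdot)=(\Phi^{\otimes k})^{-1}q_Z+\sum_{x^k}P_{x^k}^{-1}r(x^k,\cdot).
\]
The $\ell_1$ operator norm of $P_{x^k}^{-1}$ is at most $3^k$. Hence, by Pinsker's inequality, $w:=q_Z-\Phi^{\otimes k}q_Y$ satisfies
\begin{equation}\label{eq:w}
\|w\|_1^2\le9^k\|r\|_1^2\le2\cdot9^k\KL(q_{XZ}\|\pi\times q_Z).
\end{equation}

The channel $\Phi$ replaces its input by a uniform symbol with probability $1/2$. Thus, with $\theta=2^{-k}$, there is a doubly stochastic matrix $\Psi$ such that
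\[
q_Z=(1-\theta)\Psi q_Y+\theta(\pi+w/\theta).
\]
If $\|w\|_1\le4^{-k}$, then $\pi+w/\theta$ is a pmf. Convexity, data processing and the bound $\KL\le\chi^2\log e$ give
\[
\KL(q_Z\|\pi)\le\KL(q_Y\|\pi)+4^k\|w\|_1^2\log e .
\]
If $\|w\|_1>4^{-k}$, then $\KL(q_Z\|\pi)\le k\le k\,16^k\|w\|_1^2$. In both cases the left side of~\eqref{eq:kl} is at most $k\,16^k\|w\|_1^2$, and~\eqref{eq:w} proves~\eqref{eq:kl}.

Now take a $k$-letter test channel with distortion at most $D$, and let $a=I(U;X^k|Z^k)$. As $X^k$ and $Y^k$ are independent, $I(X^k;U,V|Y^k)\ge k(1-h(D))$. By~\eqref{eq:G2} and~\eqref{eq:ratio},
\[
k\Delta\ge\max\{a,\ kt-\mu a\}\ge kt/(1+\mu).
\]
Since $t$ is continuous in $D$, this bound passes to the closure. This proves (i).

\subsection*{Achievability with growing $k$}
Let $V_i$ be $X_i$ flipped independently with probability $D$, and take $\Xh_i=V_i$. The assumption $t>0$ forces $D<1/6$, so $\lambda=D/(1-2D)\le1/4$. Define
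\[
\alpha(0)=1-2\lambda,\quad\alpha(1)=3+2\lambda,\qquad\beta(0)=1-8\lambda,\quad\beta(1)=9+8\lambda .
\]
Then $\E[\alpha(V_i)|X_i]=3^{X_i}$ and $\E[\beta(V_i)|X_i]=9^{X_i}$, while $|\alpha|\le3.5$ and $|\beta|\le11$. Generate $U\in\{\pm1\}$ from $(V^k,Y^k)$ alone, with conditional mean
\[
8^{-k}\Bigl(\prod_i\alpha(V_i)-(2/5)^k\prod_i\beta(V_i)\Bigr)\prod_iY_i .
\]
This is a valid mean because $3.5^k+4.4^k\le8^k$. By construction, $I(X^k;U,V^k|Y^k)=k(1-h(D))$.

Put $G=3^{X_1+\dots+X_k}$, so that $\E G=2^k$ and $\E G^2=5^k$. Using $\E[Y_i|X_i,Z_i]=3^{-X_i}Z_i$, we obtain
\begin{align*}
\E[U|X^k,Y^k]&=8^{-k}\bigl(G-(2/5)^kG^2\bigr)\textstyle\prod_iY_i,&\E[U|Y^k]&=0,\\
\E[U|X^k,Z^k]&=8^{-k}\bigl(1-(2/5)^kG\bigr)\textstyle\prod_iZ_i,&\E[U|Z^k]&=\nu\textstyle\prod_iZ_i,
\end{align*}
where $\nu=8^{-k}(1-(4/5)^k)$ lies in $[8^{-k}/5,\,1/8]$. In particular, $U$ is uniform and $I(U;Y^k)=0$. Pinsker's inequality and the $\chi^2$ bound give, respectively,
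\begin{align*}
I(U;Z^k)&\ge\frac{\nu^2}{2\ln2}\ge\frac{64^{-k}}{35},\\
I(U;X^k|Z^k)&\le\frac{64^{-k}(2/5)^{2k}\operatorname{Var}(G)}{1-\nu^2}\log e\le2\cdot80^{-k}.
\end{align*}

Let $\tau_k=64^{-k}/(35k)$. Given $0<t\le\tau_1=1/2240$, choose $k$ with $\tau_{k+1}<t\le\tau_k$. Then $\Gamma=kt-I(U;Z^k)\le0$, so Proposition~\ref{prop:in} achieves a leakage rate of at most $2\cdot80^{-k}/k$. Because $64^{1.05}<80$, this is at most $c\,\tau_{k+1}^{1.05}\le c\,t^{1.05}$ for an absolute constant $c$. This proves (ii).

\section{Proof of Proposition~\ref{prop:helper}}\label{app:helper}
\subsection*{Achievability}
Fix the test channels and $\delta>0$. We use the helper code of~\cite{PSW} (see also~\cite[Appendix E]{CK} before encryption). For large $n$, it has a helper index $L_h(Y^n)$ of rate at most $\rho+\delta$ and an encoder index $L(X^n,L_h)$ of rate at most $I(X;V|T,Z)+\delta$. Its distortion is at most $D+\delta$. From $(L_h,X^n)$ one can compute a codeword $T^n$ that is jointly $\delta$-typical with $(X^n,Y^n,W^n)$ with probability at least $1-\delta$. As in~\eqref{eq:typ},
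\[
H(L_h|X^n,W^n)=I(L_h;Y^n|X^n,W^n)\ge n\bigl(I(T;Y|X,W)-\delta'\bigr).
\]
The helper appends an independent uniform index $K_0$ with $\lceil2^{n(R_h-\rho)}\rceil$ values. Apply~\eqref{eq:many} over $\ell$ blocks with $K=(L_h,K_0)$ and $A=(X^n,W^n)$, and send $C$. The total leakage is at most $n\ell I(X;W)+I(C;A^\ell)$. Letting $\ell\to\infty$ and then $\delta\to0$ gives the stated region.

\subsection*{Converse}
The chain $T-Y-(X,Z,W)$ gives $\rho-I(T;Y|X,W)=I(T;X,W)-\min\{I(T;X),I(T;Z)\}$. Hence
\begin{equation}\label{eq:cases}
\rho-I(T;Y|X,W)=\begin{cases}I(T;X|Z)&\text{in case (i)},\\ I(T;W|X)&\text{in case (ii)}.\end{cases}
\end{equation}
The rate bounds follow the method of~\cite{PSW}. Let $T_i=(M_h,X^{i-1},Z_{i+1}^n)$, so that $T_i-Y_i-(X_i,Z_i,W_i)$. In both cases,
\begin{equation}\label{eq:mc}
(X_i,M)-(T_i,Z_i)-Z^{i-1},\qquad M-(T_i,X_i)-Z_i .
\end{equation}
In case (i), this holds because $Z^n$ is the output of a memoryless channel with input $X^n$, whose noise is independent of $(X^n,M_h,M)$. In case (ii), $X^n$ is the output of a memoryless channel with input $Z^n$, whose noise is independent of $(Z^n,M_h)$. The left end of each chain is then a function of the middle term and of randomness independent of the other two terms.

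The first chain in~\eqref{eq:mc} gives
\begin{equation}\label{eq:hr}
nR\ge I(X^n;M|M_h,Z^n)=\sum_iI(X_i;M|T_i,Z_i).
\end{equation}
It also gives $X_i-(M,T_i,Z_i)-Z^{i-1}$. So $\Xh_i$ can be replaced by a function of $(M,T_i,Z_i)$ without increasing the distortion. Next, with $Z^{n\setminus i}=(Z^{i-1},Z_{i+1}^n)$ and likewise for $X$,
\begin{align*}
nR_h&\ge I(Y^n;M_h|Z^n)=\sum_iI(Y_i;M_h,Y^{i-1},Z^{n\setminus i}|Z_i)\ge\sum_iI(Y_i;T_i|Z_i),\\
nR_h&\ge I(Y^n;M_h|X^n)=\sum_iI(Y_i;M_h,Y_{i+1}^n,X^{n\setminus i}|X_i)\ge\sum_iI(Y_i;T_i|X_i).
\end{align*}
The last steps are data processing: $X^{i-1}$ can be generated from $(Y^{i-1},Z^{i-1})$, and $Z_{i+1}^n$ from $(X_{i+1}^n,Y_{i+1}^n)$, using independent noise.

In case (i), telescoping as in~\eqref{eq:tele} and the hypothesis give $I(M;Z^n)\ge I(M;W^n)$. Since $M-X^n-(Z^n,W^n)$,
\begin{align*}
I(X^n;M|W^n)&\ge I(X^n;M|Z^n)\ge I(X^n;M,M_h|Z^n)-nR_h\\
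&\ge I(X^n;M|M_h,Z^n)+\sum_iI(T_i;X_i|Z_i)-nR_h .
\end{align*}
In case (ii),
\begin{align*}
I(X^n;M|W^n)&\ge I(X^n;M|M_h,W^n)-H(M_h|W^n)\\
&\overset{(a)}{\ge} I(X^n;M|M_h,Z^n)+I(M_h;W^n)-nR_h\\
&\overset{(b)}{\ge} I(X^n;M|M_h,Z^n)+\sum_iI(T_i;W_i|X_i)-nR_h .
\end{align*}
Step $(a)$ uses $M-(X^n,M_h)-(Z^n,W^n)$ and $W^n-(M_h,Z^n)-(X^n,M)$. For $(b)$, the chain $M_h-W^n-X^n$ gives
\[
I(M_h;W^n)\ge I(M_h;W^n|X^n)=\sum_iI(W_i;M_h,W_{i+1}^n,X^{n\setminus i}|X_i),
\]
and $Z_{i+1}^n$ can be generated from $(X_{i+1}^n,W_{i+1}^n)$ because $Y-(X,W)-Z$.

Finally, let $Q$ be an independent uniform index, $T=(Q,T_Q)$ and $V=M$. Together with~\eqref{eq:cases} and~\eqref{eq:hr}, the bounds above give all the stated inequalities. Now redraw $V$ according to $p(v|x,t)$. This preserves the law of $(T,X,Y,Z,W)$ and, by the second chain in~\eqref{eq:mc}, the law of $(T,V,X,Z)$. Every term depends on only one of these two laws, so the joint pmf may be taken to factor as claimed.
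\end{document}
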